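\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Barr}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Img}{\mathit{Img}}

\title{Sequential Relational Decomposition is Hard: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To \emph{decompose} a task sequentially is to write its input/output relation
as a composition of two relations through a prescribed intermediate domain.
Fried, Legay, Ouaknine and Vardi proved that deciding whether this can be done
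is NP-complete for explicit relations and NEXPTIME-complete for relations given
by Boolean circuits. For automatic relations they conjectured undecidability,
and showed that a simple variant is equivalent to the Positivity problem.
We give short, self-contained proofs of these results. All the hardness bounds
come from one elementary lemma, applied directly to the computation table of a
Turing machine, and the equivalence with Positivity comes from counting walks
in a graph. The same lemma also proves the undecidability conjecture.
\end{abstract}

\section{Introduction}

A designer who faces a large task often splits it into two stages, the second
of which sees only what the first passes on. Fried, Legay, Ouaknine and
Vardi~\cite{FLOV22} turned this practice into a decision problem. The task is a
relation $R$ between inputs and outputs, the possible messages between the
stages form a given domain $\Barr$, and the stages are relations $R_1$ and
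$R_2$. In the \emph{Total Decomposition Problem} (TDP) the composition
$R_1\circ R_2$ must equal $R$. In the \emph{Partial Decomposition Problem}
(PDP) it may drop outputs, provided that every input that had an output keeps
one.

The main result of~\cite{FLOV22} is that decomposition is hard. Both problems
are NP-complete when $R$ is \emph{explicit}, and NEXPTIME-complete when $R$ is
\emph{symbolic}, that is, given by a circuit. When $R$ is \emph{automatic}, a
simple variant called the Exponential-Bound Problem (EBP) is equivalent to the
Positivity problem for linear recurrences.

The original proofs rest on a good deal of outside work. The explicit case is
identified with two known NP-complete problems. The symbolic case follows two
chains of reductions from SAT, nine reductions in all, argues that each can be
carried out in logarithmic time, and then applies the conversion theory
of~\cite{BLT92}. The equivalence with Positivity starts from a theorem on
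Markov chains~\cite{AAOW15}.

We show that none of this is needed. Lemma~\ref{lem:main} turns a monotone CNF
formula into two relations, one for PDP and one for TDP. Whether a pair belongs
to either relation depends on at most two clauses, so a circuit for the formula
gives a circuit for the relation. The formula that describes a computation
table is already monotone, so no intermediate problem appears, and no
completeness result has to be cited. The lemma applies equally to formulas
given by automata, and in Section~\ref{sec:undec} we use it to prove the
conjecture of~\cite{FLOV22} that automatic decomposition is undecidable. That
section is an addition, and nothing else depends on it.
Table~\ref{tab:results} compares the two treatments.

\begin{table}[!h]
\centering
\caption{The hardness of decomposition, and how it is proved.}\label{tab:results}
\smallskip
\small
\begin{tabular}{@{}llll@{}}
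\toprule
 & Result & In~\cite{FLOV22} & Here\\
\midrule
Explicit & NP-complete & biclique cover, set cover & Lemma~\ref{lem:main}\\
Symbolic & NEXPTIME-complete & nine logtime reductions, \cite{BLT92} & Lemma~\ref{lem:main}\\
EBP & equivalent to Positivity & stochastic matrices~\cite{AAOW15} & counting walks\\
Automatic & undecidable & conjectured & Lemma~\ref{lem:main}\\
\bottomrule
\end{tabular}
\end{table}

\section{Related work}

Explicit TDP is also known as set basis, biclique cover, and Boolean rank.
Stockmeyer~\cite{Sto75} and Orlin~\cite{Orl77} proved it NP-complete, starting
from NP-complete graph problems. Chandran, Issac and Karrenbauer~\cite{CIK16}
reduce directly from 3SAT, by a more elaborate construction that keeps the
number of bicliques logarithmic.

Orlin's proof is the closest to ours. He encodes a partition of a graph into
cliques as a cover of the diagonal of its adjacency matrix, and disposes of the
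other entries by attaching a gadget to each. Shitov's short proof for
nonnegative rank~\cite{Shi17} has the same plan. We keep the idea of the
diagonal, but dispose of a whole row at once by duplicating it, and we apply
this directly to the clauses of a formula. Some such device is necessary. The
shorter account of Orlin's reduction in the survey~\cite{Par26} omits the
gadgets and is not correct as stated: two cliques cover the path on four
vertices, but in its adjacency matrix with ones on the diagonal, no two of the
entries $(1,1),(2,3),(4,4)$ lie in a common all-ones submatrix.

Several other ingredients are classical. Using up $n$ colors on $n$
incompatible objects, one per variable, is the device of Karp's reduction to
chromatic number~\cite{Kar72}. The reduction from SAT to hitting set is
folklore, and the hardness of monotone SAT is due to Gold~\cite{Gol78}.
Lemma~\ref{lem:table} is the Cook--Levin construction~\cite{Coo71}, whose use
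at exponential scale goes back to Papadimitriou and Yannakakis~\cite{PY86}.
Writing an integer recurrence as a difference of two counting sequences is
standard in the theory of rational series~\cite{SS78}.

For automatic graphs, Barcel\'o, Figueira and Morvan~\cite{BFM23} used
configuration graphs of Turing machines, as we do, to show that coloring with
$k\geq2$ regular colors is undecidable; see also~\cite{CM26}. They also showed
that, for fixed $k$, one can decide whether an automatic relation is a union of
$k$ products of regular languages. Automatic TDP differs from the latter
problem in that the intermediate domain grows with the length of the words.

\section{Preliminaries}

\subsection{Relations}
For $R\subseteq\In\times\Out$ and $i\in\In$, the \emph{row} of $i$ is
$R(i)=\{o\mid (i,o)\in R\}$. We write $\Dom(R)$ for the set of inputs with a
nonempty row, and $\Img(R)$ for the union of the rows. The composition
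$R_1\circ R_2$ has rows $\bigcup_{b\in R_1(i)}R_2(b)$. A \emph{basis} of $R$ is
a family of sets such that every row is a union of members of the family. A
\emph{hitting set} of $R$ is a set of outputs that meets every nonempty row.

\subsection{Formulas}
A \emph{clause} is a nonempty set of literals, read as their disjunction. It is
\emph{positive} if none of its literals is negated, and \emph{negative} if all
are. A \emph{monotone formula} is a list of positive and negative clauses, read
as their conjunction. The only property of such formulas that we need is that a
positive clause and a negative clause are disjoint.

\subsection{Automata}
For a language $L$, let $L_r$ be the set of its words of length $r$. As
in~\cite{FLOV22}, a relation on words is \emph{automatic} if related words have
equal length and a deterministic finite automaton (DFA), reading the words in
parallel, recognizes the relation. By the product, complement and projection
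constructions, a relation defined from automatic ones by Boolean connectives
and quantifiers, over words of a common length, is effectively automatic.

\section{Problem definition}

\begin{defi}[TD/PD conditions~\cite{FLOV22}]
Let $R\subseteq\In\times\Out$, $R_1\subseteq\In\times\Barr$ and
$R_2\subseteq\Barr\times\Out$, with $\Img(R_1)\subseteq\Dom(R_2)$. The pair
$(R_1,R_2)$ meets the \emph{TD condition} if $R_1\circ R_2=R$. It meets the
\emph{PD condition} if $R_1\circ R_2\subseteq R$ and
$\Dom(R_1\circ R_2)=\Dom(R)$.
\end{defi}

Given $R$ and $\Barr$, TDP and PDP ask whether such a pair exists. We write
TDP/PDP when a statement holds for each of the two. Both questions can be
phrased in terms of rows.

\begin{clm}\label{clm:rows}
Let $\Barr$ be finite. TDP has a solution iff $R$ has a basis of size at most
$|\Barr|$. PDP has a solution iff $R$ has a hitting set of size at most
$|\Barr|$.
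\end{clm}

\begin{proof}
Under the TD condition, the rows of $R_2$ form a basis of $R$. Under the PD
condition, every nonempty row of $R$ contains a nonempty row of $R_2$, so one
output from each nonempty row of $R_2$ gives a hitting set. Conversely, take as
the rows of $R_2$ the members of the basis, or the singletons of the hitting
set, leaving any further rows empty. Put
\begin{equation}\label{eq:R1}
R_1=\{(i,b)\mid \emptyset\neq R_2(b)\subseteq R(i)\}.
\end{equation}
Then $\Img(R_1)\subseteq\Dom(R_2)$ and $R_1\circ R_2\subseteq R$. A basis makes
these last two relations equal, and a hitting set makes their domains equal.
\end{proof}

\section{Decomposition is hard}

\subsection{A common reduction}

Let $F$ be a monotone formula over $n$ variables. Let $\Cl$ be the list of its
clauses together with the $n$ \emph{pairs} $\{x,\neg x\}$, one for each
variable $x$, and let $m$ be the length of $\Cl$. Entries at different
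positions count as different, even if they are equal as sets.

The relation $P_F$ relates each entry $C\in\Cl$ to its literals. The relation
$T_F$ has as its inputs, and also as its outputs, the entries $C\in\Cl$ and a
new symbol $C'$ for each of them. Its rows are
\[
T_F(C')=S_C,\qquad T_F(C)=S_C\cup\{C\},\qquad\text{where}\quad
S_C=\{C'\}\cup\{D\in\Cl\mid D\neq C,\ D\cap C\neq\emptyset\}.
\]

\begin{lem}\label{lem:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is satisfiable.
\item[(b)] $P_F$ has a hitting set of size at most $n$.
\item[(c)] $T_F$ has a basis of size at most $m+n$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(a)$\Leftrightarrow$(b).} The sets of at most $n$ literals that meet
all $n$ pairs are exactly the truth assignments. Such a set meets a clause iff
it satisfies it.

\textbf{(a)$\Rightarrow$(c).} Fix a satisfying assignment. Take the $m$ sets
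$S_C$ and, for each of the $n$ true literals $\ell$, the set
$K_\ell=\{D\in\Cl\mid\ell\in D\}$. Every entry $C$ contains a true literal
$\ell$, and then $T_F(C)=S_C\cup K_\ell$. So these sets form a basis.

\textbf{(c)$\Rightarrow$(a).} For each entry $C$, choose basis sets $A_C$ and
$B_C$ with
\[
C'\in A_C\subseteq S_C\qquad\text{and}\qquad C\in B_C\subseteq S_C\cup\{C\}.
\]
The only primed symbol that $A_C$ or $B_C$ can contain is $C'$. Hence the $m$
sets $A_C$ are distinct. None of them is a $B_D$, since $A_C=B_D$ would force
$D=C$, whereas $C\in B_C\setminus A_C$. So the sets $B_C$ take at most $n$
values. Call $B_C$ the \emph{color} of $C$.

Entries $C,D$ of the same color intersect, because
$D\in B_C\subseteq S_C\cup\{C\}$. The $n$ pairs are disjoint, so they use up
all the colors. Thus every clause shares its color, and therefore a literal,
with some pair $\{x,\neg x\}$. Make that literal true. We never make both $x$
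and $\neg x$ true, since a positive and a negative clause are disjoint and
cannot have the same color. Hence $F$ is satisfiable.
\end{proof}

The formulas to which we apply Lemma~\ref{lem:main} come from the usual
computation table. We include the construction to show that it is monotone.

\begin{lem}\label{lem:table}
Let $L$ be in NEXPTIME. For each word $w$ there is a monotone formula $F_w$
that is satisfiable iff $w\in L$. The numbers of its variables and clauses (in
binary), and the clause with any given index, can be computed in time
polynomial in $|w|$. If $L$ is in NP, then $F_w$ can be taken of polynomial
size.
\end{lem}

\begin{proof}
There is a deterministic one-tape machine $M$ such that $w\in L$ iff $M$
accepts $w\#y$ for some $y\in\{0,1\}^N$. On these inputs $M$ starts in cell
$1$, stays within cells $1,\dots,\tau$, and accepts or rejects within $\tau$
steps, where $\tau>|w|+N$. Both $N$ and $\tau$ have the form $2^{p(|w|)}$ for
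polynomials $p$, or the form $p(|w|)$ if $L$ is in NP.

Write a run as a table with rows $0,\dots,\tau$ and columns $0,\dots,\tau+1$,
repeating the halting configuration. Its alphabet $\Gamma$ consists of the tape
symbols, the scanned one being marked with the state. Outside row $0$ and the
two border columns, the symbol in a cell is $g(a,b,c)$, where $a,b,c$ are the
symbols in the three nearest cells of the previous row and
$g:\Gamma^3\to\Gamma$ is fixed. In row $0$, \emph{permit} only the initial
configuration, with either bit in the cells of $y$. In the border columns
permit only blanks, and elsewhere permit every symbol not marked with the
rejecting state. Then $w\in L$ iff some table of permitted symbols obeys $g$.

Take a variable for each cell and symbol. For each cell, a positive clause says
that it holds a permitted symbol. For each cell governed by $g$ and all
$a,b,c,d$ with $d\neq g(a,b,c)$, a negative clause says that the four cells
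concerned do not hold $a,b,c,d$. A correct table satisfies these clauses.
Conversely, given a satisfying assignment, choose in each cell one permitted
symbol whose variable is true. By the negative clauses, the resulting table
obeys $g$. Finally, variables and clauses are indexed by a cell and at most
four symbols, and each clause can be read off from its index and $w$.
\end{proof}

\subsection{Explicit relations}

\begin{prob}[TDP/PDP for explicit relations]
The input lists finite sets $\In,\Out,\Barr$ and a relation
$R\subseteq\In\times\Out$. Decide whether some pair $(R_1,R_2)$ meets the TD/PD
condition.
\end{prob}

\begin{thm}\label{thm:explicit}
TDP/PDP for explicit relations are NP-complete.
\end{thm}

\begin{proof}
A solution can be guessed and checked in polynomial time. For hardness, let $L$
be in NP. Map $w$ to $P_{F_w}$ with $|\Barr|=n$ for PDP, and to $T_{F_w}$ with
$|\Barr|=m+n$ for TDP. By Claim~\ref{clm:rows} and Lemmas~\ref{lem:main}
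and~\ref{lem:table}, these are polynomial-time reductions from $L$.
\end{proof}

\subsection{Symbolic relations}

\begin{prob}[TDP/PDP for symbolic relations]
The input consists of numbers $n_\In,n_\Out,n_\Barr$ and a Boolean circuit that
decides a relation $R\subseteq\{0,1\}^{n_\In}\times\{0,1\}^{n_\Out}$. Decide
whether some pair $(R_1,R_2)$ meets the TD/PD condition with
$\Barr=\{0,1\}^{n_\Barr}$.
\end{prob}

The reduction is the same. We only have to make $|\Barr|$ a power of two.

\begin{thm}\label{thm:symbolic}
TDP/PDP for symbolic relations are NEXPTIME-complete.
\end{thm}

\begin{proof}
If $n_\Barr\geq n_\In$ the answer is positive, since the rows themselves form a
basis and TD implies PD. Otherwise, write out $R$, and guess and check a
solution in exponential time.

For hardness, let $L$ be in NEXPTIME. Choose $s$, polynomial in $|w|$, such
that $F_w$ has at most $2^s$ variables and at most $2^s$ clauses. Add unused
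variables and repeat the first clause to obtain a formula $F$ with exactly
$n=2^s$ variables and $2n$ clauses. Then $m=3n$ and $m+n=2^{s+2}$. By
Claim~\ref{clm:rows} and Lemma~\ref{lem:main}, $w\in L$ iff PDP has a solution
for $P_F$ with $n_\Barr=s$, iff TDP has a solution for $T_F$ with
$n_\Barr=s+2$.

Each of the two relations has at most $6n$ inputs and at most $6n$ outputs.
Number them by strings of $s+3$ bits and leave the spare strings unrelated to
anything, which does not affect the answer. To decide whether two strings are
related, it suffices to compute at most two entries of $\Cl$ and compare
literals. This takes time polynomial in $|w|$ by Lemma~\ref{lem:table}, so a
circuit for the relation can be built in polynomial time.
\end{proof}

\subsection{Automatic relations}

\begin{prob}[TDP/PDP for automatic relations]
The input consists of alphabets $\Sigma_\In,\Sigma_\Barr,\Sigma_\Out$ and a DFA
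for an automatic relation $R\subseteq\Sigma_\In^*\times\Sigma_\Out^*$. Decide
whether some pair of automatic relations $(R_1,R_2)$ meets the TD/PD condition
with $\Barr=\Sigma_\Barr^*$.
\end{prob}

\subsubsection{Equivalence with Positivity}

Suppose that $R$ is the equality relation on a regular language $L$, that
$\Sigma_\Barr=\{0,1\}$, and that $R_1,R_2$ must preserve length but need not be
automatic. By Claim~\ref{clm:rows}, applied to each length, a solution exists
iff $|L_r|\leq2^r$ for all $r$. Deciding this condition from a DFA for $L$ is
the \emph{Exponential-Bound Problem} (EBP) of~\cite{FLOV22}. In the
\emph{Positivity problem} we are given integers $a_1,\dots,a_d$ and
$u_0,\dots,u_{d-1}$, and ask whether the sequence defined by
$u_{k+d}=a_1u_{k+d-1}+\dots+a_du_k$ satisfies $u_k\geq0$ for all $k$.

\begin{thm}\label{thm:positivity}
EBP and Positivity are many-one reducible to each other.
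\end{thm}

\begin{proof}
\textbf{From EBP to Positivity.} Let the matrix $A$ count the transitions
between the states of the DFA. Then $|L_r|$ is a sum of fixed entries of $A^r$.
By the Cayley--Hamilton theorem, $2^r-|L_r|$ satisfies the integer recurrence
with characteristic polynomial $(z-2)\det(zI-A)$, and its initial values can be
computed.

\textbf{From Positivity to EBP.} Let $A$ be the integer matrix, read off from
the recurrence, that maps $(u_k,\dots,u_{k+d-1})^\top$ to
$(u_{k+1},\dots,u_{k+d})^\top$. Then $u_k=\sum_j (A^k)_{1j}\,u_{j-1}$. On the
vertices $1,\dots,d,f$, draw $|A_{ij}|$ edges from $i$ to $j$ with the sign of
$A_{ij}$, and $|u_{j-1}|$ edges from $j$ to $f$ with the sign of $u_{j-1}$.
Give a walk the product of the signs of its edges. Expanding the sum shows that
$u_k$ is the number of positive walks of length $k+1$ from $1$ to $f$, minus
the number of negative ones.

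Name the edges by distinct binary strings of a common length $p\geq1$. The
positive walks from $1$ to $f$ spell a regular language $X\subseteq\{0,1\}^*$,
since an automaton can remember the current vertex, the sign, and the part of
the current name read so far. The negative walks likewise spell a regular
language $Y$, which we write over the disjoint alphabet $\{2,3\}$. Neither
contains the empty word. For
\[
L=(\{0,1\}^*\setminus X)\cup Y
\]
we get $2^r-|L_r|=|X_r|-|Y_r|$. This equals $u_k$ when $r=p(k+1)$, and $0$ for
all other $r$.
\end{proof}

\subsubsection{The undecidability conjecture}\label{sec:undec}

We now apply Lemma~\ref{lem:main} to one formula for each word length.

\begin{thm}\label{thm:undec}
TDP/PDP for automatic relations are undecidable.
\end{thm}

\begin{proof}
Let $M$ be a deterministic machine, started on a blank one-way infinite tape.
We construct an instance that is positive if $M$ accepts and negative if $M$
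rejects. This suffices: given a decision procedure, the recursion theorem would
yield a machine that decides its own instance and then does the opposite.

\textbf{The formulas.} Write configurations as words, as in
Lemma~\ref{lem:table}. For configurations $c,d$ of equal length, write
$c\vdash d$ if $M$ moves from $c$ to $d$ in one step. This relation is
automatic. For $r\geq1$, the monotone formula $F_r$ has variables $x_c,y_c$ for
each configuration $c$ of length $r$, and the clauses
\[
\{x_c\}\ \ (c\text{ initial}),\qquad
\{\neg x_c\}\ \ (c\text{ rejecting}),\qquad
\{\neg x_c,\neg y_c\},\ \{y_c,x_d\}\ \ (c\vdash d).
\]
The last two imply $x_c\to x_d$. So if $M$ rejects, then $F_r$ is unsatisfiable
for large $r$. If $M$ accepts, make $x_c$ true iff $c$ occurs in the run, up to
trailing blanks, and give $y_c$ the opposite value. This satisfies every $F_r$.
As the run is finite, the set of all $c$ with $x_c$ true is regular.

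\textbf{The instance.} Since $c$ determines $d$, every variable, literal, entry
of $\Cl$ and primed symbol arising from $F_r$ is specified by a configuration
$c$ and one of finitely many types. Name it by the word $c$ with the type
attached to each letter. The names are words of length $r$ over a finite
alphabet $\Delta$. Those of each type form a regular language, and membership
of a literal in an entry is an automatic relation. Hence the relation $Q$,
defined as $\bigcup_rP_{F_r}$ for PDP and as $\bigcup_rT_{F_r}$ for TDP, is
automatic.

Let $W$ be the regular set of names of the variables for PDP, and of the
variables and entries for TDP. Then $|W_r|$ is the bound, $n$ or $m+n$, that
Lemma~\ref{lem:main} gives for $F_r$. Take $\Sigma_\Barr=\Delta$ and
\[
R=Q\cup\{(\hat z,\hat z)\mid z\in\Delta^+\setminus W\},
\]
where $\hat z$ is the copy of $z$ over an alphabet disjoint from $\Delta$. A
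DFA for $R$ can be computed from $M$.

\textbf{If $M$ rejects,} fix $r$ with $F_r$ unsatisfiable. Each of the
$|\Delta|^r-|W_r|$ rows $\{\hat z\}$ with $|z|=r$ is disjoint from all other
rows, so it needs a basis set, or an element of the hitting set, of its own. By
Lemma~\ref{lem:main}, the other rows of length $r$ need more than $|W_r|$.
There are only $|\Delta|^r$ intermediate words of length $r$, so by
Claim~\ref{clm:rows} the instance is negative.

\textbf{If $M$ accepts,} define $R_2$ from the assignment above. The row of
$z\in\Delta^+\setminus W$ is $\{\hat z\}$. The row of a variable with true
literal $\ell$ is $\{\ell\}$ for PDP and $K_\ell$ for TDP. For TDP, the row of
an entry $C$ is $S_C$. The assignment is regular, so $R_2$ is automatic, and
hence so is the relation $R_1$ given by~\eqref{eq:R1}. By the proofs of
Lemma~\ref{lem:main} and Claim~\ref{clm:rows}, the pair $(R_1,R_2)$ meets the
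required condition at every length. So the instance is positive.
\end{proof}

\section{Discussion}

The three settings of~\cite{FLOV22} are hard for one reason. The relations
$P_F$ and $T_F$ are defined by comparing at most two clauses, so they inherit
whatever description the formula has, be it a table, a circuit or an automaton.
The results of~\cite{FLOV22} on hints and on strategic decomposition are upper
bounds of a different nature, and we have not revisited them.

One might hope to go further and merge $P_F$ and $T_F$, by a polynomial-time
reduction that sends satisfiable formulas to positive explicit instances of TDP
and unsatisfiable formulas to negative instances of PDP. This would imply
$\mathrm{P}=\mathrm{NP}$. Indeed, choose outputs $o_1,o_2,\dots$ greedily, each
from a nonempty row that misses all the earlier ones. Every basis has a member
that contains $o_j$ and lies inside the $j$-th of these rows, and these members
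are distinct. The greedy hitting set is therefore no larger than any basis, and
comparing its size with $|\Barr|$ would decide satisfiability.

\end{document}
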